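\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Baire sup-measurability in the Miller model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proj}{{\rm pr}}
\newcommand{\stem}{{\rm stem}}
\newcommand{\cat}{{}^\frown}
\newcommand{\plane}{2^\omega\times 2^\omega}

\def\proof{\noindent {\sc Proof. }}
\def\qed{\hfill\vrule height6pt width6pt depth1pt\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\maketitle

\begin{abstract}
Call $F\colon\R^2\to\R$ {\em Baire sup-measurable\/} if
$x\mapsto F(x,g(x))$ has the Baire property whenever $g$ does.
Ciesielski and Shelah showed that, consistently, all such functions
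have the Baire property. They derived this from a theorem on the
traces of planar sets on graphs of homeomorphisms of $2^\omega$,
which they proved by an oracle-cc iteration. We give a short proof that
their theorem holds in the Miller model. The homeomorphism is
explicit: it cuts a sequence into blocks at the values of a Miller
real and writes each block backwards.
\end{abstract}

\section{Introduction}

For set-theoretic notation we refer to~\cite{BJ}, except that for us
$q\leq p$ means that the condition $q$ is stronger than $p$.
Functions are identified with their graphs, and $\proj$ is the
projection onto the first coordinate. A set is {\em nowhere meager\/}
if it meets each non-empty open set in a non-meager set.

Superpositions $F_g(x)=F(x,g(x))$ arise when a function $g$ is
substituted into the differential equation $y'=F(x,y)$, and one may ask
whether regularity of all of them makes $F$ itself regular.
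(See~\cite{BC} for the background.) We consider this question for
category. Thus $F\colon\R^2\to\R$ is {\em Baire sup-measurable\/} if $F_g$ has
the Baire property for all $g\colon\R\to\R$ with that property.
Under CH such an $F$ need not have the Baire
property~\cite{GG}. Ciesielski and Shelah~\cite{CS} built a model
with no such examples, and Ros{\l}anowski and Shelah~\cite{RS}
later did the same for measure.

The purpose of this note is to give a simpler proof of the main
theorem of~\cite{CS}, in the following slightly stronger form.
By the {\em Miller model\/} we mean an extension of a model of CH by
the countable support iteration, of length $\omega_2$, of the rational
perfect set forcing of~\cite{Mi}.

\begin{theorem}\label{thMain}
{\sl The following holds in the Miller model, and so is consistent
with ZFC. If $A\subset\plane$ and its complement $A^c$ are both
nowhere meager, then there is a homeomorphism $f$ of $2^\omega$ onto
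itself for which $\proj(A\cap f)$ lacks the Baire property.
Moreover, $f$ can be chosen to be induced by a permutation of the
coordinates.}
\end{theorem}

The argument of~\cite{CS} constructs, by transfinite induction, a
separate forcing for each set $A$ and each oracle. It then checks that
this forcing is oracle-cc and that its generic partial map extends to a
homeomorphism, and it uses $\diamondsuit_{\omega_2}$ to anticipate the
sets $A$ along the iteration. None of these steps is needed below,
because one forcing, with one formula for $f$, works for all sets in the
ground model. In place of the oracle-cc iteration theorems we quote only
textbook properties of the Miller model.

The closest earlier argument is due to Bartoszy\'nski~\cite{Ba}, who
developed an idea of Judah and Shelah~\cite{JS} to show that in the
Miller model every non-meager subset of $\omega^\omega$ is relatively
non-meager in some compact set. From~\cite{Ba} we take both the plan of
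Section~\ref{secRed} and the device of thinning a Miller tree to fit a
sufficiently generic point. A similar plan, with a different forcing,
is followed for measure in~\cite{RS}. Recently Elekes and
P\'alfy~\cite{EP} proved that in the Miller model failure of the Baire
property reflects to a nowhere dense Cantor set. (Compare
also~\cite{BM}.) These reflection theorems do not assert that the
compact set can be taken to be the graph of a homeomorphism.
What we add is the block reversal map, together with a direct
proof that it works.

We first recall from~\cite{CS} how the theorem answers the question
on superpositions.

\begin{corollary}\label{cor1}
{\sl In the Miller model every Baire sup-measurable function has the
Baire property.}
\end{corollary}

\proof Suppose that $E=F^{-1}(O)$ lacks the Baire property for some
open $O\subset\R$. Then $E$ and its complement are nowhere meager in
some product $I\times J$ of non-empty open intervals. Let
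$C\subset 2^\omega$ consist of the sequences that are not eventually
constant, and fix homeomorphisms $\varphi\colon C\to I\setminus\Q$ and
$\psi\colon C\to J\setminus\Q$. Theorem~\ref{thMain} applies to
$A=(\varphi\times\psi)^{-1}(E)$, and the resulting $f$ maps $C$ onto
$C$, since it permutes coordinates. Let $g$ equal
$\psi\circ f\circ\varphi^{-1}$ on $I\setminus\Q$ and $0$ elsewhere.
Then $g$ is Borel, while
\[
F_g^{-1}(O)\cap(I\setminus\Q)=\varphi[\proj(A\cap f)]
\]
lacks the Baire property. So $F$ is not Baire sup-measurable. \qed

\section{Reduction of Theorem~\ref{thMain} to a lemma on one Miller
real}\label{secRed}

The plan is to pass to an intermediate model in which the traces of
$A$ and $A^c$ are already nowhere meager, to read $f$ off the next
Miller real, and to note that the rest of the iteration does no harm.

We begin with the definition of $f$. The {\em blocks\/} of a strictly
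increasing sequence $s$ of natural numbers, finite or infinite, are the
intervals $[0,s(0))$, $[s(0),s(1))$, and so on. Let $R_s$ be the set of
all $\la x,y\ra\in\plane$ such that on each block $y$ is $x$ written
backwards:
\begin{equation}\label{rev}
y(a+i)=x(b-1-i)\ \ \mbox{for every block $[a,b)$ of $s$ and every
$i<b-a$.}
\end{equation}
Clearly $R_t\subset R_s$ when $t$ extends $s$. For finite $s$ the set
$R_s$ is clopen and $\proj(R_s)=2^\omega$. For an infinite sequence $m$
the set
\[
f_m=R_m=\bigcap_{n<\omega}R_{m\restriction n}
\]
is a homeomorphism of $2^\omega$ onto itself, induced by a permutation
of the coordinates.

Miller forcing $\M$ consists of the non-empty trees $p$ of strictly
increasing finite sequences of natural numbers in which every node has
either one or infinitely many immediate successors, and every node
extends to a {\em splitting\/} node, that is, one of the second kind.
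The order is inclusion. We write $\stem(p)$ for the shortest splitting
node of $p$ and, for $t\in p$, we write $p_t$ for the tree of nodes of
$p$ comparable with $t$. The Miller real, with name $\dot m$, is the
union of the stems of the conditions in the generic filter.

Here is our main lemma. It will be proved in Section~\ref{secLem}.

\begin{lemma}\label{lemMain}
{\sl If $B\subset\plane$ is nowhere meager, then $\M$ forces that
$\proj(\check B\cap f_{\dot m})$ is nowhere meager in $2^\omega$.}
\end{lemma}

Let $V$ satisfy CH, let $\la P_\alpha\colon\alpha\leq\omega_2\ra$ be
the countable support iteration of $\M$, let $G\subset P_{\omega_2}$ be
generic over $V$, and put $G_\alpha=G\cap P_\alpha$. We use the
following known properties of this iteration.

\begin{fact}\label{fIter}
{\sl
\begin{itemize}
\item[\rm(a)] $P_{\omega_2}$ is proper and $\omega_2$-cc, and CH holds
in $V[G_\alpha]$ for $\alpha<\omega_2$. If $\alpha\leq\omega_2$ has
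uncountable cofinality, then each real of $V[G_\alpha]$ belongs to
$V[G_\beta]$ for some $\beta<\alpha$.
\item[\rm(b)] If $\alpha<\omega_2$ and $X\in V[G_\alpha]$ is a
non-meager subset of $2^\omega$ in $V[G_\alpha]$, then $X$ is
non-meager in $V[G]$.
\end{itemize}}
\end{fact}

Part (a) is the basic theory of proper iterations; see
\cite[Ch.~III]{Sh} and~\cite{BJ}. Part (b) is the theorem that countable
support iterations of $\M$ preserve non-meager sets
\cite[Thms.~6.3.19, 6.3.20, and 7.3.46]{BJ} (see also
\cite[Thm.~10]{Ba}). It is applied in $V[G_\alpha]$, over which the
remaining forcing is again such an iteration. Note that (a) and (b)
are equally true of the iteration of Sacks forcing, although in that
model a nowhere meager Luzin set refutes the statement of
Theorem~\ref{thMain}. Everything specific to our problem is in
Lemma~\ref{lemMain}.

\medskip

\noindent{\sc Proof of Theorem~\ref{thMain}. }
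Let $A_0=A$ and $A_1=A^c$ be nowhere meager in $V[G]$. The usual
closing-off argument gives an $\alpha<\omega_2$ such that for $i<2$
\begin{equation}\label{refl}
\mbox{$B_i=A_i\cap V[G_\alpha]$ belongs to $V[G_\alpha]$ and is nowhere
meager there.}
\end{equation}
Here are the details. In $V$ fix a name $\dot A$ for $A$ and, for each
$\beta<\omega_2$, a sequence
$\la\dot z_{\beta,\xi}\colon\xi<\omega_1\ra$ of $P_\beta$-names forced
to list the points of $\plane$ in $V[G_\beta]$. Fix also maximal
antichains $E_{\beta,\xi}\subset P_{\omega_2}$ of conditions deciding
``$\dot z_{\beta,\xi}\in\dot A$.'' In $V[G]$ choose
$h\colon\omega_2\to\omega_2$ so that for every $\beta<\omega_2$
\begin{itemize}
\item[(i)] $E_{\beta,\xi}\subset P_{h(\beta)}$ for all $\xi<\omega_1$;
\item[(ii)] $(A_i\cap W)\setminus K$ has a point in $V[G_{h(\beta)}]$
whenever $i<2$, $W\neq\emptyset$ is a basic open set, and $K$ is a
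meager $F_\sigma$ set coded in $V[G_\beta]$.
\end{itemize}
This is possible by Fact~\ref{fIter}(a), since for each $\beta$ only
$\omega_1$ conditions and points have to be captured. Take
$\alpha<\omega_2$ of cofinality $\omega_1$ closed under $h$. Each point
of $\plane$ in $V[G_\alpha]$ is the value of some $\dot z_{\beta,\xi}$
with $\beta<\alpha$, and by~(i) its membership in $A$ is decided by the
unique element of $E_{\beta,\xi}\cap G_\alpha$. Hence
$B_0,B_1\in V[G_\alpha]$. Each meager $F_\sigma$ set coded in
$V[G_\alpha]$ is coded in some $V[G_\beta]$ with $\beta<\alpha$, so
(ii) gives the rest of~(\ref{refl}).

Now let $m$ be the Miller real added over $V[G_\alpha]$ at the next
step. By Lemma~\ref{lemMain} both sets $X_i=\proj(B_i\cap f_m)$ are
nowhere meager in $V[G_{\alpha+1}]$. They stay so in $V[G]$, by
Fact~\ref{fIter}(b) applied to their traces on basic open sets. Since
(\ref{rev}) is absolute, in $V[G]$ we have
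\[
X_0\subset\proj(A\cap f_m)\ \ \mbox{ and }\ \
X_1\subset 2^\omega\setminus\proj(A\cap f_m).
\]
Thus $\proj(A\cap f_m)$ is not meager, and it is not comeager in any
non-empty open set. So it lacks the Baire property. \qed

\section{Proof of Lemma~\ref{lemMain}}\label{secLem}

For $u\in 2^{<\omega}$ put $[u]=\{x\in 2^\omega\colon u\subset x\}$, and
for $p\in\M$ put
\[
\hat p=R_{\stem(p)}.
\]
Like the sets denoted in this way in~\cite{CS}, $\hat p$ is a clopen
approximation to the graph of the generic homeomorphism.

The reason for reversing blocks is that, on a long block, the first
digits of $y$ are copied from the last digits of $x$. They can
therefore be prescribed independently of the first digits of $x$. This
gives the following density statement.

\begin{fact}\label{fDense}
{\sl Let $p\in\M$ have stem $s$, let $k<\omega$, and let $\dot U$ be a
name for a dense open subset of $2^\omega$. Let $D(p,\dot U,k)$ be the
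union of all sets $\hat q\cap([w]\times 2^\omega)$ such that
\[
q\Vdash[w]\subset\dot U\ \ \mbox{ and }\ \
q\leq p_{s\cat j}\ \mbox{ for some $j>k$ with $s\cat j\in p$.}
\]
Then $D(p,\dot U,k)$ is a dense open subset of $\hat p$.}
\end{fact}

\proof Only density needs an argument. Let $a$ be the last term of $s$,
with $a=0$ if $s$ is empty. Consider a box
$[u]\times[v]\subset\hat p$, where $u,v\in 2^n$ and $n\geq a$. As $s$
is a splitting node, there is a $j>\max\{k,2n\}$ with $s\cat j\in p$.
Since $j>2n$, we can extend $u$ to a $u'\in 2^j$ with
$u'(j-1-i)=v(a+i)$ for all $i<n-a$. Then
\begin{equation}\label{box}
R_{s\cat j}\cap([u']\times 2^\omega)\subset[u]\times[v].
\end{equation}
Indeed, let $\la x,y\ra$ belong to the left-hand side. Then $y$ agrees
with $v$ below $a$, because $[u]\times[v]\subset R_s$ and, within $R_s$,
$x\restriction a$ determines $y\restriction a$. It agrees with $v$ on
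$[a,n)$ by (\ref{rev}) for the block $[a,j)$.

Since $\dot U$ is forced to be dense and open, there are
$q\leq p_{s\cat j}$ and $w\supset u'$ with $q\Vdash[w]\subset\dot U$.
The set $\hat q\cap([w]\times 2^\omega)$ is non-empty, as
$\proj(\hat q)=2^\omega$. It lies in $D(p,\dot U,k)$ by definition, and
in $[u]\times[v]$ by~(\ref{box}). \qed

Suppose now that the lemma fails for a nowhere meager set $B$. Then
there are $p\in\M$, $u\in 2^{<\omega}$, and names $\dot U_n$ for dense
open subsets of $2^\omega$ such that
\begin{equation}\label{bad}
p\Vdash\ \proj(\check B\cap f_{\dot m})\cap[u]\cap
\bigcap_{n<\omega}\dot U_n=\emptyset.
\end{equation}
We will find an $x$ and a $q\leq p$ forcing that $x$ is in this
intersection.

There are only countably many triples $\la j,\stem(q),w\ra$, so
countably many conditions $q$ suffice to form the union in
Fact~\ref{fDense}. Closing off in $\omega$ steps, we get a countable
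$S\subset\M$ containing $p$ such that the conditions from $S$ suffice
for all the sets $D(r,\dot U_n,k)$ with $r\in S$ and $n,k<\omega$. By
Fact~\ref{fDense} the set
\[
K=\bigcup\left\{\hat r\setminus D(r,\dot U_n,k)\colon
r\in S\ \&\ n,k<\omega\right\}
\]
is meager. Since $\hat p\cap([u]\times 2^\omega)$ is open and non-empty,
it contains a point $\la x,y\ra\in B\setminus K$.

Call a condition $r$ {\em good\/} if $r\in S$ and
$\la x,y\ra\in\hat r$. Thus $p$ is good. If $r$ is good, then
$\la x,y\ra\in D(r,\dot U_n,k)$ for all $n$ and $k$. By the choice of
$S$ this yields the following.
\begin{itemize}
\item[($*$)] If $r$ is good, $s=\stem(r)$, and $n<\omega$, then for
infinitely many $j$ with $s\cat j\in r$ some good condition below
$r_{s\cat j}$ forces $x\in\dot U_n$.
\end{itemize}

By induction on the length of $\tau\in\omega^{<\omega}$ choose good
conditions $p^\tau$, with stems $s_\tau$, as follows. Put
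$p^\emptyset=p$. Given $p^\tau$, use ($*$) to pick distinct numbers
$j_i$, $i<\omega$, and good conditions $p^{\tau\cat i}$ such that
\[
p^{\tau\cat i}\leq(p^\tau)_{s_\tau\cat j_i}\ \ \mbox{ and }\ \
p^{\tau\cat i}\Vdash x\in\dot U_{|\tau|}.
\]
Let $q$ be the tree of all initial segments of the sequences $s_\tau$.
Each $s_\tau$ has infinitely many immediate successors in $q$ and every
other node has one, so $q\in\M$. Also $q_{s_\tau}\leq p^\tau$, since
each node of $q_{s_\tau}$ is an initial segment of some $s_\sigma$ with
$\sigma\supset\tau$, and $s_\sigma\in p^\sigma\subset p^\tau$. In
particular $q\leq p$.

Let $H\subset\M$ be a generic filter containing $q$, and let $m$ and
$U_n$ be the values of $\dot m$ and $\dot U_n$. Fix $n<\omega$. Every
infinite branch of $q$ passes through some $s_\tau$ with $|\tau|=n+1$,
so the corresponding conditions $q_{s_\tau}$ are predense below $q$.
Hence $p^\tau\in H$ for some $\tau$ of length $n+1$. It follows that
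$x\in U_n$ and that $s_\tau$ is an initial segment of $m$ of length
greater than $n$. Since $p^\tau$ is good, we also get
$\la x,y\ra\in R_{s_\tau}\subset R_{m\restriction n}$.

As $n$ was arbitrary, $\la x,y\ra\in B\cap f_m$ and
$x\in[u]\cap\bigcap_{n<\omega}U_n$. This contradicts~(\ref{bad}) and
proves Lemma~\ref{lemMain}. \qed

\end{document}
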